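# The Ground State of Tilted Vortices in Planar Crystals of Uniaxial Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The London energy of straight, parallel vortices in a uniaxial superconductor is minimised without assuming a lattice structure. Let $\gamma$ be the anisotropy ratio and $\theta$ the tilt of the vortices from the $\hat{\bf c}$ axis. If $(1-\gamma^{-2})\sin^2\theta\ge 1/4$, we prove that no arrangement has a lower energy per vortex than a single equally spaced chain. For YBa$_2$Cu$_3$O$_{7-\delta}$ with $\gamma=5$ this covers all tilts above $30.7^\circ$. The low-field laws of the "vortex-chain" state, a constant intra-chain distance and an inter-chain distance proportional to $1/B$, then hold for the unrestricted ground state. Some condition on the tilt is necessary: for $\theta\le15^\circ$ and large $\gamma$, we prove that zigzag double chains have a lower energy at low fields than every lattice with one vortex per cell.

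## I. Introduction

Above its lower critical field a type II superconductor admits flux as quantised vortices, which in an isotropic material form a triangular lattice [1]. In a uniaxial material the structure depends on the tilt of the vortices. At high fields the lattice is merely stretched [2]. At low fields it matters that two tilted vortices attract each other when they lie in the plane of tilt [3–5]. They are then expected to gather into chains with a fixed internal spacing.

Chains were seen on platelets of YBa$_2$Cu$_3$O$_{7-\delta}$ by Gammel *et al.* [6]. Harrison and Barford [7] accounted for the measured spacings with $\gamma=5$. They minimised the Gibbs free energy of a platelet numerically, over the tilt and over a one-parameter family of isosceles lattices. Other studies have computed the low-field lattice [8], compared isolated lines with chains at the lower critical field [9], mapped the phase diagram for one vortex per cell [10], and tested elastic stability [11]. The subject is reviewed in [12]. In all of this work the arrangement belongs to a family chosen in advance. To our knowledge, single chains have not been shown to beat double chains, clusters or structures with large unit cells.

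Ground states can be identified rigorously with auxiliary functions whose Fourier transforms are positive. Ventevogel and Nijboer [13] used this idea for particles confined to a line, and Cohn and Kumar [14] developed it into a general linear programming bound. It has recently established the optimality of the triangular lattice for completely monotone potentials [15]. That result applies to vortices along a symmetry axis. It does not apply to tilted vortices, whose interaction changes sign and is not radial in any linear coordinates.

Here we construct such a function for the tilted London interaction, and show that the resulting bound is attained by a chain. We also find a regime in which the single-chain picture is wrong.

In §II we reduce the thermodynamics of a platelet to a problem about points in a plane. §III expresses the London interaction in terms of Gaussians. In §IV we treat first one chain and then an arbitrary arrangement. The three theorems are in §V, and §VI concludes. Two technical arguments are given in the appendices.

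## II. The Thermodynamics of a Planar Crystal

We use the geometry of [7]. The crystal is a slab normal to $\hat{\bf Z}=\hat{\bf c}$. The vortices are straight and parallel to $\hat{\bf z}$, at an angle $0<\theta<\pi/2$ to $\hat{\bf c}$, and $\hat{\bf x}$ lies in the plane of tilt. Lengths are in units of the in-plane penetration depth $\lambda_a$, and $\gamma=\lambda_c/\lambda_a>1$.

An *arrangement* $X$ is any periodic set of distinct points in the $(x,y)$ plane, with any unit cell and any number of vortices per cell. If its density is $n$, then $B=n\phi_0/\lambda_a^2$. Write the longitudinal field of one vortex as $h_z=(\phi_0/\lambda_a^2)V({\bf R})$. The pair energy per unit length is $\phi_0h_z/4\pi$, so the energy density is

$$
U=\frac{n}{\lambda_a^2}\Big[\varepsilon_0(\theta)+\frac{\phi_0^2}{4\pi\lambda_a^2}\,e(X)\Big],\qquad 
e(X)=\Big\langle \tfrac12\sum_{{\bf R}'\ne{\bf R}}V({\bf R}'-{\bf R})\Big\rangle . \tag{1}
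$$

The brackets denote the average over the vortices ${\bf R}$ of one cell. The self-energy $\varepsilon_0$ depends on the model of the core, but not on $X$.

In a slab the applied field fixes $B_Z$ and $H_X$. The potential to be minimised is therefore [7]

$$
\mathcal G=U-\frac{B_XH_X}{4\pi}
=\frac{B_Z}{\phi_0\cos\theta}\Big[\varepsilon_0(\theta)+\frac{\phi_0^2}{4\pi\lambda_a^2}\,e(X)-\frac{\phi_0H_X\sin\theta}{4\pi}\Big]. \tag{2}
$$

At a given tilt the density is fixed by $B=B_Z/\cos\theta$. Whatever the equilibrium tilt may be, the equilibrium arrangement must minimise $e(X)$ at that tilt and density.

## III. The Anisotropic London Interaction

With $\lambda_{zz}^2=\lambda_a^2\sin^2\theta+\lambda_c^2\cos^2\theta$, define

$$
m=\lambda_a^2/\lambda_{zz}^2,\qquad r=\lambda_c^2/\lambda_{zz}^2,\qquad \nu=r\cot^2\theta .
$$

Then $0<m<1<r$, and

$$
m/r=\gamma^{-2},\qquad 1-1/r=(1-\gamma^{-2})\sin^2\theta,\qquad \nu(1-1/r)=1-m .
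$$

The condition in the abstract is thus $r\ge4/3$. The Fourier transform of $V$ is [5,7]

$$
\tilde V({\bf k})=\frac{1}{m+k_x^2+rk_y^2}\Big(1-\frac{1-m}{1+k^2}\Big). \tag{3}
$$

Introduce

$$
G_\tau(x)=\frac{e^{-x^2/4\tau}}{\sqrt{4\pi\tau}},\qquad \chi_\sigma(y)=e^{-y^2/4r\sigma},\qquad A=(4\pi r)^{-1/2}.
$$

Write the two reciprocals in (3) as integrals of exponentials, with parameters $s$ and $t$ respectively. In the product term change variables to $\tau=s+t$ and $\sigma=s+t/r$. This gives

$$
V(x,y)=A\int_0^\infty\! d\tau\,e^{-m\tau}G_\tau(x)\Big[\frac{\chi_\tau(y)}{\sqrt\tau}-\nu\int_{\tau/r}^{\tau}e^{-\nu(\tau-\sigma)}\frac{\chi_\sigma(y)}{\sqrt\sigma}\,d\sigma\Big]. \tag{4}
$$

Since $\chi_\sigma\le\chi_\tau$ in the inner integral,

$$
V(x,y)\ge V\big(\sqrt{x^2+y^2/r},\,0\big),\qquad |V({\bf R})|\le Ce^{-|{\bf R}|/\gamma}\quad(|{\bf R}|\ge1). \tag{5}
$$

Here and below $C$ denotes a positive constant that may depend on $\gamma$ and $\theta$.

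For $y\ne0$, $\chi_\alpha(y)$ increases from 0 to 1 as $\alpha$ increases. Thus $d\chi_\alpha(y)$ is a probability measure on $\alpha\geq0$. For $y=0$ we take it to be the unit mass at $\alpha=0$. Substituting $\chi_\sigma=\int_{[0,\sigma]} d\chi_\alpha$ into (4) gives

$$
V(x,y)=A\int d\chi_\alpha(y)\int_\alpha^\infty e^{-m\tau}j_\alpha(\tau)\,G_\tau(x)\,d\tau , \tag{6}
$$

where

$$
j_\alpha(\tau)=\tau^{-1/2}-\nu\int_{\max(\alpha,\tau/r)}^{\tau}e^{-\nu(\tau-\sigma)}\sigma^{-1/2}\,d\sigma . \tag{7}
$$

Note that $j_\alpha(\tau)$ is non-decreasing in $\alpha$, and equals $j_0(\tau)$ when $\alpha\le\tau/r$.

**Lemma 1.** *Each $j_\alpha$ changes sign exactly once on $(\alpha,\infty)$, from positive to negative. If $j_0$ does so at $\tau_0$, then $j_\alpha$ does so at or before $\max(\tau_0,r\alpha)$.*

*Proof.* Integration by parts gives

$$
e^{(1-m)\tau}\tau^{1/2}j_0(\tau)=\sqrt r-\tfrac12\int_{1/r}^1e^{\nu\tau(u-1/r)}u^{-3/2}\,du , \tag{8}
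$$

which decreases strictly from $1$ to $-\infty$. For $\alpha>0$ we have $j_\alpha(\alpha)>0$, and $(e^{\nu\tau}j_\alpha)'=-\frac12e^{\nu\tau}\tau^{-3/2}<0$ on $(\alpha,r\alpha)$. Beyond $r\alpha$, $j_\alpha=j_0$. ∎

We also need the field of an infinite chain of spacing $d$ along $\hat{\bf x}$. Integrating (3) over $k_y$ by partial fractions and using the Poisson formula, we obtain for $y\neq0$

$$
V_{\rm ch}(x,y)=\frac1d\sum_{q\in2\pi\mathbb Z/d}\frac{\kappa_1^{-1}e^{-\kappa_1|y|}\cos^2\theta+\kappa_2\,e^{-\kappa_2|y|}\sin^2\theta}{2(1+q^2\sin^2\theta)}\,\cos qx , \tag{9}
$$

where $\kappa_1=\sqrt{1+q^2}$ and $\kappa_2=\sqrt{(m+q^2)/r}$. In particular, $|V_{\rm ch}|\le Ce^{-|y|/\gamma}$ for $|y|\ge1$ at fixed $d$.

## IV. The Lattice Summation

### A. A Single Chain

The energy per vortex of one chain is $e_1(d)=\sum_{l\ge1}V(ld,0)$. By (6),

$$
e_1'(d)=-\frac A2\int_0^\infty\psi(\tau)e^{-m\tau}j_0(\tau)\,d\tau,\qquad \psi(\tau)=\frac d\tau\sum_{l\ge1}l^2G_\tau(ld). \tag{10}
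$$

As $d\to0$, $e_1\to+\infty$, because $\tilde V>0$ implies $\int V(x,0)\,dx>0$. As $d\to\infty$, $e_1$ tends to zero from below, by Lemma 1. Hence $e_1$ has a stationary point $a$, which we shall see is unique. Put

$$
e_*=e_1(a),\qquad p(\tau)=\psi(\tau)e^{-m\tau},
$$

where from now on $\psi$ is evaluated at $d=a$.

The Laplace transform of $\psi$ is

$$
1/S(z),\qquad S(z)=4\sinh^2(a\sqrt z/2).
$$

We show in Appendix A that $\psi$ is log-concave and increases to $1/a^2$.

Next we split a Gaussian into two parts. Let $\varphi_\tau(x)=\sum_{l\ge1}l\,G_\tau(|x|+la)$, and define

$$
\Phi_\tau(x)=\frac{\varphi_\tau(x+a)-2\varphi_\tau(x)+\varphi_\tau(x-a)}{\psi(\tau)},\qquad 
\Gamma_\tau(x)=\frac{G_\tau(x)}{\psi(\tau)}-\Phi_\tau(x).
$$

Collecting terms shows that $\Gamma_\tau(x)=0$ for $|x|\ge a$, and that

$$
\psi\,\Gamma_\tau(x)=\sum_{l\in\mathbb Z}l\,G_\tau(la-t)\quad(t=a-|x|>0),\qquad 
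\psi\,\Phi_\tau(0)=-2\sum_{l\ge1}G_\tau(la). \tag{11}
$$

Also $|\Phi_\tau|\le4\tau/a$, since $0\le\varphi_\tau\le\tau\psi/a$.

**Lemma 2.** *The function $-\partial_\tau\Phi_\tau(x)$ is positive definite in $x$. For $|x|<a$, $\Gamma_\tau(x)$ is strictly decreasing in $\tau$.*

*Proof.* The Laplace transform of $\varphi_\tau(x)$ in $\tau$ is $e^{-\sqrt z|x|}/(2\sqrt z\,S)$. Hence $\varphi_\tau=\int_0^\tau\psi(\tau-\sigma)G_\sigma\,d\sigma$, and the Fourier transform of $\Phi_\tau$ is

$$
-4\sin^2(qa/2)\int_0^\tau\frac{\psi(\tau-\sigma)}{\psi(\tau)}\,e^{-q^2\sigma}\,d\sigma .
$$

By log-concavity the ratio is non-decreasing in $\tau$, which proves the first claim. The second is proved in Appendix A. ∎

### B. An Arbitrary Arrangement

Equation (6) expresses $V$ as a superposition of one-dimensional potentials labelled by $\alpha$. By (10), the pressure that each would exert in a chain of spacing $a$ is proportional to

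$$
T(\alpha)=\int_\alpha^\infty p(\tau)j_\alpha(\tau)\,d\tau .
$$

The choice of $a$ means that $T(0)=0$. The construction below requires all the other pressures to be non-negative, and this is the only place where the condition on the tilt enters.

**Lemma 3.** *If $r\ge4/3$, then $T(\alpha)>0$ for all $\alpha>0$. Moreover $T(\alpha)\ge C^{-1}\alpha^{-1/2}e^{-m\alpha}$ for large $\alpha$.*

*Proof.* Exchanging the order of integration gives

$$
T(\alpha)=\int_\alpha^\infty\frac{J(\sigma)}{\sqrt\sigma}\,d\sigma,\qquad 
J(\sigma)=p(\sigma)-\nu\int_\sigma^{r\sigma}e^{-\nu(\tau-\sigma)}p(\tau)\,d\tau .
$$

As $\sigma\to\infty$, $e^{m\sigma}J\to m/[a^2(\nu+m)]>0$. This gives the second claim.

The function $F=e^{-\nu\sigma}J$ vanishes at $0$ and at $\infty$, and

$$
F'(\sigma)=e^{-\nu\sigma}p'(\sigma)-\nu r\,e^{-\nu r\sigma}p(r\sigma).
$$

Thus $F'>0$ exactly where $\psi'>m\psi$ and

$$
\Xi(\sigma)=\ln[\psi'(\sigma)-m\psi(\sigma)]-\ln\psi(r\sigma) \tag{12}
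$$

exceeds a certain affine function of $\sigma$. The set where $\psi'>m\psi$ is an interval, and Appendix B shows that $\Xi$ is concave there when $r\ge4/3$. So $F$ increases on a single interval and is non-increasing elsewhere. It follows that $J\le0$ up to some point and $J\ge0$ beyond it. Since $J$ is analytic and not identically zero, and $T(0)=0$, the first claim follows. ∎

**Proposition.** *Suppose that $T(\alpha)\ge0$ for all $\alpha$. Then $V=f+g$ for ${\bf R}\neq0$, where $g\ge0$ and $f$ is positive definite with $f(0)=-2e_*$.*

*Proof.* By Lemma 1 there is a unique $\beta(\alpha)\ge\alpha$, lying before the sign change of $j_\alpha$, such that $\int_{\beta(\alpha)}^\infty pj_\alpha\,d\tau=0$. It satisfies $\beta(0)=0$ and $\int_\alpha^{\beta(\alpha)}pj_\alpha\,d\tau=T(\alpha)$. Define

$$
M_\tau(\alpha)=\max\Big\{0,\,-\int_\tau^\infty p(\tau')j_\alpha(\tau')\,d\tau'\Big\}\quad(\tau\ge\alpha),\qquad M_\tau(\alpha)=0\quad(\tau<\alpha).
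$$

This vanishes for $\tau\le\beta(\alpha)$, while $\partial_\tau M_\tau(\alpha)=pj_\alpha$ for $\tau>\beta(\alpha)$.

At fixed $\tau$, $M_\tau(\alpha)$ is continuous and non-increasing in $\alpha$, because $j_\alpha$ is non-decreasing in $\alpha$ and $T(\tau)\ge0$. It equals $M_\tau(0)>0$ for $\alpha\le\tau/r$ and vanishes for $\alpha\ge\tau$. Consequently

$$
W_\tau(y)=\int M_\tau(\alpha)\,d\chi_\alpha(y)=\int\chi_\alpha(y)\,\big|d_\alpha M_\tau(\alpha)\big|
$$

is a positive mixture of Gaussians. It is therefore positive definite in $y$, and $W_\tau(y)\ge M_\tau(0)\chi_{\tau/r}(y)$.

Now split the inner integral of (6) at $\beta(\alpha)$. Above this point the integrand is $(\partial_\tau M_\tau)(\Phi_\tau+\Gamma_\tau)$, which we integrate by parts. The boundary term at infinity vanishes because $M_\tau$ decays exponentially. The lower boundary term vanishes for $\alpha>0$. It also vanishes for $\alpha=0$ and $x\ne0$, since $M_\tau(0)\le2\sqrt\tau\,\psi(\tau)$. We obtain $V=f+g_1+g_2$, with

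$$
f(x,y)=A\int_0^\infty W_\tau(y)\,[-\partial_\tau\Phi_\tau(x)]\,d\tau, \tag{13}
$$

$$
g_1(x,y)=A\int_0^\infty W_\tau(y)\,[-\partial_\tau\Gamma_\tau(x)]\,d\tau, \tag{14}
$$

$$
g_2(x,y)=A\int d\chi_\alpha(y)\int_\alpha^{\beta(\alpha)}p(\tau)j_\alpha(\tau)\frac{G_\tau(x)}{\psi(\tau)}\,d\tau . \tag{15}
$$

The integrands of (14) and (15) are non-negative, by Lemmas 2 and 1. The integrand of (13) is positive definite, and so is bounded in modulus by its value at the origin. Integrating by parts once more and using (11),

$$
f(0)=A\int_0^\infty pj_0\,\Phi_\tau(0)\,d\tau=-2\sum_{l\ge1}V(la,0)=-2e_* .
$$

This is finite, which justifies the exchanges of integration. Take $g=g_1+g_2$. ∎

On the line $y=0$ only $\alpha=0$ is involved, so the decomposition holds there for every $r>1$. Applied to a long chain of spacing $d$, it gives $e_1(d)\ge e_1(a)+g_1(d,0)$, and $g_1(d,0)>0$ when $d<a$. Two different stationary points would contradict this. Thus, for all $\gamma$ and $\theta$, $a$ is the unique zero of (10) and the minimiser of $e_1$.

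## V. Results and Discussion

### A. The Ground State

**Theorem 1.** *Let $(1-\gamma^{-2})\sin^2\theta\ge1/4$. Then any $N$ distinct points in the plane satisfy*

$$
\sum_{i<j}V({\bf R}_i-{\bf R}_j)\ \ge\ Ne_*+\sum_{i<j}g({\bf R}_i-{\bf R}_j). \tag{16}
$$

*The function $g$ vanishes on the half-lines $y=0$, $|x|\ge a$, and is strictly positive elsewhere. In particular $e(X)\ge e_*$ for every arrangement of every density, and the infinite chain of spacing $a$ attains the bound.*

*Proof.* Lemma 3 allows us to apply the Proposition. Positive definiteness gives $\sum_{i,j}f({\bf R}_i-{\bf R}_j)\ge0$, so that $\sum_{i<j}f\ge-Nf(0)/2=Ne_*$. This is (16). We have $g_1>0$ exactly when $|x|<a$, and $g_2>0$ exactly when $y\ne0$, because $T(\alpha)>0$. For a periodic arrangement, apply (16) to large patches and use the decay in (5). ∎

### B. The Low Field Limit

Let $c=1/(na)$, and let $X_n$ be the lattice generated by $(a,0)$ and $(a/2,c)$. Let $\bar e(n)$ be the infimum of $e(X)$ over all arrangements of density $n$. Theorem 1 and (9) with $d=a$ give, at every field,

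$$
e_*\le\bar e(n)\le e(X_n)=e_*+\sum_{l\ge1}V_{\rm ch}(la/2,\,lc). \tag{17}
$$

The last sum is at most $Ce^{-c/\gamma}$ for $c\ge1$.

**Theorem 2.** *Let $(1-\gamma^{-2})\sin^2\theta\ge1/4$, and let $n\to0$. Then*

$$
\bar e(n)-e_*=\exp\big[-(1+o(1))\,c/\gamma\big]. \tag{18}
$$

*Furthermore, fix $0<\eta<\frac12\min(1,a)$, and consider any arrangements of density $n$ with $e(X)\le e(X_n)$. The fraction of their vortices with the following surroundings tends to one. Taking the vortex as the origin:*

1. *there are vortices within a distance $\eta$ of $(a,0)$ and of $(-a,0)$;*
2. *there is a vortex with $|x|<a$ and $|y-c|\le\eta c$, and one with $|x|<a$ and $|y+c|\le\eta c$;*
3. *there is no vortex with $|x|\le2a$ and $\eta\le|y|\le(1-\eta)c$.*

*Proof.* We first bound $g$ from below. For large $\alpha$, Lemma 1 gives $\beta(\alpha)\le r\alpha$. For $|x|\le2a$ the factor $G_\tau/\psi$ in (15) is then at least $C^{-1}\alpha^{-1/2}$. By Lemma 3, for a suitable $\alpha_1$,

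$$
g_2\ge C^{-1}y^2\int_{\alpha_1}^\infty\alpha^{-3}e^{-m\alpha-y^2/4r\alpha}\,d\alpha\ \ge\ C^{-1}\frac{y^2e^{-|y|/\gamma}}{(1+|y|)^{3}} .
$$

The last step keeps only the unit interval starting at $\alpha_1+|y|/(2\sqrt{mr})$.

Fix a small $\delta>0$. For $|x|\le a-\delta$ and $|y|\le\delta$, the function $g_1$ is at least

$$
A\int_1^2M_\tau(0)\chi_{\tau/r}(y)[-\partial_\tau\Gamma_\tau(x)]\,d\tau ,
$$

which is continuous and positive on this compact set. Hence $g\ge C_\delta^{-1}e^{-(1+\delta)Y/\gamma}$ on

$$
\Omega=\{|x|\le2a,\ |y|\le Y\}\setminus\{|x|>a-\delta,\ |y|<\delta\}.
$$

Call a vortex *clear* if no other vortex lies in $\Omega$ relative to it. If $b$ is the fraction of vortices that are not clear, (16) gives

$$
e(X)-e_*\ge\tfrac12\,b\,C_\delta^{-1}e^{-(1+\delta)Y/\gamma}. \tag{19}
$$

Centre an open rectangle of width $a-\delta$ and height $Y$ on each clear vortex. These rectangles are disjoint, so $(1-b)\,n(a-\delta)Y\le1$. The choice $Y=(1+\delta)/[n(a-\delta)]$ forces $b\ge\delta/(1+\delta)$. Thus, at every density,

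$$
e(X)-e_*\ge C_\delta^{-1}\exp\Big[-\frac{(1+\delta)^2a}{a-\delta}\,\frac c\gamma\Big], \tag{20}
$$

with a new constant $C_\delta$. Since $\delta$ is arbitrary, (17) and (20) prove (18).

For the structure, take $\delta<\eta/2$ and $Y=(1-\delta)c$. By (17) and (19), $b\le C_\delta e^{-\delta^2c/\gamma}\to0$. Clear vortices have property 3. Their rectangles cover all but a fraction $O(\delta)+o(1)$ of the plane.

Consider the strip of width $\eta/2$ and height $Y$ adjoining the right side of the rectangle of a clear vortex. Any rectangle meeting this strip has its centre at $0<x<a-\delta+\eta/2$, $|y|<Y$. Because the vortex is clear, that centre is within $\eta$ of $(a,0)$. So if there is no vortex within $\eta$ of $(a,0)$, the strip is uncovered.

Similarly, any rectangle meeting the strip of width $a-\delta$ and height $\eta c$ adjoining the top side has its centre at $|x|<a$, $Y<y<Y+\eta c$. If there is no vortex with $|x|<a$ and $|y-c|\le\eta c$, this strip is uncovered. The left and bottom sides are treated in the same way.

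Strips on the same side of different rectangles are disjoint. Comparing areas, properties 1 and 2 fail for at most a fraction $O(\delta/\eta)+o(1)$ of the vortices. Letting $\delta\to0$ completes the proof. ∎

### C. Planar Crystals and the Lower Critical Field

The quantities in the preceding proof depend continuously on $\theta$. Its estimates are therefore uniform on compact intervals of admissible tilts. Suppose that the equilibrium tilt of a platelet lies in such an interval as $B_Z\to0$. By (2) and Theorem 2, the intra-chain and inter-chain distances on its surface satisfy, for all but a vanishing fraction of the vortices,

$$
D_{\rm intra}\simeq\frac{a\lambda_a}{\cos\theta},\qquad D_{\rm inter}\simeq\frac{\phi_0\cos\theta}{a\lambda_aB_Z}. \tag{21}
$$

These are the low-field laws found numerically for isosceles lattices in [7]. They now hold with no restriction on the arrangement, and with $a$ given exactly by the zero of (10). By (17), the minimum of (2) at an admissible tilt is obtained by replacing $e(X)$ with $e_*(\theta)$, up to an error $O(e^{-c/\gamma})$.

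For $\gamma=5$ the admissible range is $\sin^2\theta\ge25/96$, which includes all $\theta\ge30.7^\circ$. We stress that $\theta$ is the tilt of the vortices and not that of the applied field.

Now fix an admissible vortex direction, and let $H_z$ be the component of ${\bf H}$ along it. Define

$$
H_1=\frac{4\pi\varepsilon_0(\theta)}{\phi_0}+\frac{\phi_0e_*}{\lambda_a^2},\qquad h=\frac{(H_z-H_1)\lambda_a^2}{\phi_0}.
$$

The bulk Gibbs potential $U-BH_z/4\pi$ is proportional to $n[e(X)-e_*-h]$. By Theorem 1 and (17), it can be negative if and only if $h>0$. Thus $H_1$ is the exact threshold for the entry of vortices of this direction. The chain calculations of [4,9] give it only as an upper bound.

A negative Gibbs potential requires $c\ge(1-o(1))\gamma\ln(1/h)$ as $h\to0^+$, by (20). Conversely, the chain lattice with spacing $c'=(1+\delta)\gamma\ln(1/h)$ and density $n'$ has potential $-n'h(1-o(1))$. Any arrangement of density $n$ has potential at least $-nh$, so one that does as well must have $n\ge n'(1-o(1))$. Therefore

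$$
B\simeq\frac{\phi_0}{a\lambda_a\lambda_c\,\ln(1/h)} . \tag{22}
$$

This is the magnetisation law that a chain ansatz predicts, and no other arrangement can alter it.

### D. Small Tilts

**Theorem 3.** *For each $0<\theta\le15^\circ$ there is a $\gamma_0(\theta)$ such that the following holds for $\gamma>\gamma_0$. A zigzag double chain has energy per vortex strictly below $e_*$. At all sufficiently low densities, an array of such double chains has a lower energy than every Bravais lattice of the same density.*

*Proof.* Equation (8) implies

$$
e^{-m\tau}j_0(\tau)\ge\sqrt r\,\tau^{-1/2}e^{-\tau}-\frac{r^{3/2}}{2\nu}\,\tau^{-3/2}.
$$

When inserted in (6) at $y=0$, the right side gives the potential $[K_0(x)-x^{-2}\tan^2\theta]/2\pi$. Since $\psi>0$ in (10), we have for every $\gamma$

$$
-2\pi e_1'(d)\ge K_1(d)-\frac{\pi^2\tan^2\theta}{3d^3}.
$$

Using $K_1(d)>\sqrt{\pi/2d}\,e^{-d}$, the right side is positive at $d=2\pi\cos\theta$ provided that

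$$
\sin^2\theta\,(\cos\theta)^{-9/2}\,e^{2\pi\cos\theta}<12\pi .
$$

The left side increases on $(0,15^\circ]$ and is less than $34$ at $15^\circ$, so this condition holds. Hence $a\ge a_1$ for some $a_1>2\pi\cos\theta$ independent of $\gamma$.

As $\gamma\to\infty$ we have $m\to0$, $r\to1/\cos^2\theta$ and $\nu\to1/\sin^2\theta$. The integral (10) converges to its limit by dominated convergence. In the limit $j_0\sim-\tau^{-3/2}/2\nu$ at large $\tau$, and the substitution $\tau=d^2u$ shows that $d^3e_1'(d)$ tends to a positive constant as $d\to\infty$. So there is an $a_2$ with $a\le a_2$ for all large $\gamma$.

Now consider (9) at $\gamma=\infty$, with $x=d/2$ and $d\in[a_1,a_2]$. Here $\kappa_2=|q|\cos\theta$, so the $q=0$ term decays as $e^{-|y|}$. The terms $q=\pm2\pi/d$ are negative, and contain the rate $2\pi\cos\theta/d\leq2\pi\cos\theta/a_1<1$. All other terms decay faster than these. There is therefore a $y_0$ at which $V_{\rm ch}(d/2,y_0)<0$, uniformly for $d\in[a_1,a_2]$. By continuity this persists for large finite $\gamma$.

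Two chains of spacing $a$, displaced by $(a/2,y_0)$, thus have energy per vortex

$$
e_*+\tfrac12V_{\rm ch}(a/2,y_0)<e_* .
$$

The energy of a periodic array of these double chains tends to the same value as $n\to0$.

Finally, divide any Bravais lattice into rows parallel to a shortest lattice vector, of length $d$. The rows are separated by $s=1/(nd)\ge(\sqrt3/2n)^{1/2}$. By the first inequality in (5), each row has energy per vortex at least $e_*$. By the second, the other rows contribute at most $C(1+ns)e^{-s/2\gamma}$ in modulus. The lowest Bravais energy is therefore at least $e_*-o(1)$. ∎

Two staggered chains repel through their mean fields and attract through their first harmonics. At small tilt and large anisotropy the attraction has the longer range. A calculation with one vortex per cell cannot detect the resulting bound pairs.

## VI. Conclusions

For $(1-\gamma^{-2})\sin^2\theta\ge1/4$, the equally spaced chain minimises the London energy per vortex among all arrangements of straight, parallel vortices. This puts the low-field spacings, the entry field and the initial magnetisation law on a rigorous footing in that range. For $\theta\le15^\circ$ and large $\gamma$, single chains are not the ground state. In the limit of large anisotropy, the tilt above which they are always optimal therefore lies between $15^\circ$ and $30^\circ$.

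We have not settled the remaining parameters, which include tilts below $30.7^\circ$ at $\gamma=5$. For these, the condition $T\ge0$ is a sufficient criterion. We have not estimated $\gamma_0$, and we make no claim that double chains occur in YBa$_2$Cu$_3$O$_{7-\delta}$. Theorem 2 does not determine the relative shift of neighbouring chains. As in [7], bent vortices, coexisting orientations [16] and the crossing lattices of layered materials [17] lie outside the model.

## Appendix A

Here we prove the stated properties of $\psi$ and $\Gamma_\tau$. The first step is a special case of a closure property known in reliability theory [18].

Let $\Theta$ be a distribution function which vanishes for $\tau<0$ and is positive and log-concave for $\tau>0$. For any probability density $k$ on $(0,\infty)$, the ratio

$$
\frac{(k*\Theta)(\tau)}{\Theta(\tau)}=\int k(\sigma)\frac{\Theta(\tau-\sigma)}{\Theta(\tau)}\,d\sigma \tag{A1}
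$$

is non-decreasing in $\tau$. Take $k=se^{-s\sigma}$, and call this ratio $\xi\le1$. For $0\le\rho\le1$, the function $\rho\Theta+(1-\rho)k*\Theta$ has logarithmic derivative

$$
\frac{\rho\,\Theta'/\Theta+(1-\rho)s(1-\xi)}{\rho+(1-\rho)\xi}.
$$

The numerator is non-negative and non-increasing, and the denominator is non-decreasing. So the new function is again a log-concave distribution function. Its Laplace transform is that of $\Theta$ multiplied by $(1+\rho z/s)/(1+z/s)$.

Start from the unit step and iterate. It follows that

$$
\frac1z\prod_l\frac{1+\rho_lz/s_l}{1+z/s_l},\qquad 0\le\rho_l\le1,\quad\sum_l s_l^{-1}<\infty, \tag{A2}
$$

is the transform of a log-concave distribution function. Indeed, the product describes a convergent sum of independent non-negative random variables, and log-concavity survives the limit.

The product formula for $\sinh$ gives $S=a^2z\prod_{l\ge1}[1+za^2/(2\pi l)^2]^2$. Hence $a^2\psi$ is of the type (A2), so $\psi$ is log-concave and increases to $1/a^2$.

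By (11), the transform of $\psi\Gamma_\tau(x)$ for $0<t\le a$ is

$$
\frac{\sinh(t\sqrt z)}{\sqrt z\,S}=\frac t{a^2}\Big(1+\frac{zt^2}{\pi^2}\Big)\tilde\Theta(z),\qquad 
\tilde\Theta(z)=\frac1z\prod_{l\ge2}\frac{1+zt^2/(\pi l)^2}{1+za^2/(2\pi\lfloor l/2\rfloor)^2}.
$$

Since $t/l\le a/(2\lfloor l/2\rfloor)$, $\tilde\Theta$ is of the type (A2). Its inverse $\Theta$ is smooth, being proportional to the convolution of $\psi\Gamma_\tau$ with an exponential.

Moreover $a^2/S=\tilde\Theta\prod_{l\ge2}[1+zt^2/(\pi l)^2]^{-1}$. Thus $a^2\psi$ is the convolution of $\Theta$ with a probability density, and $\Theta/\psi$ is non-increasing by (A1). Therefore

$$
\Gamma_\tau(x)=\frac t{a^2}\Big(1+\frac{t^2}{\pi^2}\frac{\Theta'}{\Theta}\Big)\frac{\Theta}{\psi}
$$

is a product of positive non-increasing functions. It is analytic in $\tau$ and unbounded as $\tau\to0$, so it is strictly decreasing.

## Appendix B

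Here we prove that the function (12) is concave for $r\ge4/3$. Put $u=4\pi^2\tau/a^2$, $w=\pi^2/u$ and $\Psi(u)=a^2\psi(\tau)$. The Poisson formula gives the classical identities (see [19])

$$
\Psi(u)=\frac{4w^{3/2}}{\sqrt\pi}\sum_{l\ge1}l^2e^{-l^2w}=1-2\sum_{l\ge1}(2l^2u-1)e^{-l^2u}, \tag{B1}
$$

$$
\Psi'(u)=2\sum_{l\ge1}l^2(2l^2u-3)e^{-l^2u}=(w/\pi)^{5/2}\,\Psi'(w). \tag{B2}
$$

Up to an additive constant,

$$
\Xi=[\ln\Psi'(u)-\ln\Psi(ru)]+\ln(1-\tilde m\,\Psi/\Psi'),\qquad \tilde m=ma^2/4\pi^2 .
$$

It suffices to show that the bracket is concave and that $\Psi/\Psi'$ is convex. Define

$$
L_0=u\Psi'/\Psi,\quad L_1=u\Psi''/\Psi',\quad P_0=-u^2(\ln\Psi)'',\quad P_1=-u^2(\ln\Psi')''.
$$

Then $P_i=L_i-uL_i'$ and $P_0=L_0(L_0-L_1)\ge0$.

**1. Bounds on $P_1$ for $u\ge\pi$.** Write $\Psi'=2(2u-3)e^{-u}(1+\epsilon)$, where

$$
\epsilon(u)=\sum_{l\ge2}l^2\Big(l^2+\frac{3(l^2-1)}{2u-3}\Big)e^{-(l^2-1)u}.
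$$

This is a positive mixture of exponentials $e^{-su}$ with $s\ge3$. Hence $u|\epsilon'|$ and $u^2\epsilon''$ decrease for $u\ge\pi$. At $u=\pi$ the term $l=2$ contributes less than $0.023$ and $0.232$ to them respectively, and the other terms contribute less than $10^{-5}$. With $\zeta(u)=2u/(2u-3)$, it follows that

$$
\zeta-u-0.03\le L_1\le\zeta-u<0,\qquad P_1\ge\zeta^2-0.24\qquad(u\ge\pi). \tag{B3}
$$

Now $\frac32w=\pi^2(1-1/\zeta)$. The inequality of the arithmetic and geometric means gives

$$
P_1-\tfrac32(w-1)\ge\zeta^2+\frac{\pi^2}{\zeta}-\pi^2+1.26\ge3\Big(\frac{\pi^4}4\Big)^{1/3}-8.61>0 ,
$$

since $3(\pi^4/4)^{1/3}>8.69$.

**2. Bounds on $P_1$ for $u\le\pi$.** The symmetry (B2) gives

$$
L_1(u)=-\tfrac52-L_1(w),\qquad P_1(u)=P_1(w)-2L_1(w)-\tfrac52 .
$$

Apply (B3) at $w\geq\pi$, and put $v=2w-3$, so that $\zeta(w)-1=3/v$. Then

$$
L_1(u)\le w-3,\qquad P_1(u)\ge2w-3.74+9/v^2\qquad(u\le\pi). \tag{B4}
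$$

Hence

$$
P_1-\tfrac32(w-1)\ge \frac v4+\frac9{v^2}-1.49\ge3\Big(\frac9{64}\Big)^{1/3}-1.49>0 .
$$

Combining steps 1 and 2,

$$
P_1(u)>\max\big\{\tfrac32(w-1),\ \tfrac12\big\}\quad\text{for all }u>0. \tag{B5}
$$

**3. Bounds on $P_0$.** Average $\mu=l^2-1$ with the weights $l^2e^{-l^2w}$. The first form of (B1) gives

$$
L_0=w-\tfrac32+w\langle\mu\rangle,\qquad P_0=2w-\tfrac32+2w\langle\mu\rangle-w^2\,{\rm Var}\,\mu .
$$

For $w\ge1$ we have $\langle\mu\rangle\le\sum_{l\ge2}l^2(l^2-1)e^{-(l^2-1)}<0.63$. Since $\mu^2\ge3\mu$, this implies ${\rm Var}\,\mu\ge2\langle\mu\rangle$. So $P_0\le2w-\frac32$ for $w\ge1$.

For $w\le1$, that is for $u\ge\pi^2$, we have $\Psi>0.99$ and $\Psi'\le4ue^{-u}$. Also $-L_1<u$ by (B3). Then $L_0\le4.05\,u^2e^{-u}$ and $P_0\le L_0(L_0+u)<0.21$. Thus

$$
P_0(u)\le\max\big\{2w-\tfrac32,\ \tfrac12\big\}\quad\text{for all }u>0. \tag{B6}
$$

**4. Conclusion.** For $r\ge4/3$ we have $2w/r-\frac32\le\frac32(w-1)$. By (B5) and (B6),

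$$
u^2\frac{d^2}{du^2}\big[\ln\Psi'(u)-\ln\Psi(ru)\big]=P_0(ru)-P_1(u)<0 .
$$

Finally,

$$
(\Psi/\Psi')''=\frac{P_1L_0-L_1P_0}{uL_0^2}.
$$

For $u\ge\pi$ this is positive because $L_1<0$. For $u\le\pi$, (B4) and step 3 give

$$
P_1L_0-L_1P_0\ge(2w-3.74)(w-\tfrac32)-(w-3)(2w-\tfrac32)=0.76w+1.11>0 .
$$

So $\Psi/\Psi'$ is convex, and $\Xi$ is concave.
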